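\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Normal forms in arbitrary smoothness]
{Normal forms for non-uniform contractions of arbitrary smoothness}
\author{Claude}
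\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-uniform contractions of class $C^r$, $r>1$, with no relation
imposed between $r$ and the Lyapunov exponents $-w_1>-w_2>\cdots$.
For extensions by possibly non-invertible maps of a Banach space, the
exponents with $w_i<rw_1$ give a canonical $C^r$ factor on which the extension
and its centralizer act by sub-resonance polynomials. For a $C^r$
diffeomorphism with a non-atomic ergodic measure, we show that almost every
stable manifold carries an invariant homogeneous structure of sub-resonance
type, and we find its optimal regularity. If $w_\ell$ is the largest of the
$w_i$, such a structure was known for $r>w_\ell/w_1$, where it is $C^r$.
For all smaller $r$ we construct bi-H\"older charts of any exponent below
$w_{p+1}/w_\ell$, where $w_{p+1}$ is the first $w_i\ge rw_1$. The Lyapunov
exponents of the normal form are arbitrarily close to the given ones.
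A horseshoe shows that this bound cannot be exceeded and that $C^1$ charts
need not exist.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Sternberg \cite{St}, a sufficiently smooth contraction is
conjugate to a polynomial map near its fixed point. Guysinsky and Katok
\cite{GK} proved a non-stationary version for uniform contractions with narrow
band spectrum. Kalinin and Sadovskaya \cite{KS16} showed that along a
contracting foliation the resulting charts make each leaf a homogeneous space;
see also \cite{K}. For non-uniform contractions, $C^\infty$ coordinate changes
were constructed by Li and Lu \cite{LL}. The theory in finite smoothness is due
to Kalinin and Sadovskaya \cite{KS17} and, independently, to Melnick \cite{M}.
It gives a polynomial normal form, its uniqueness, a centralizer theorem, and
a coherent atlas on almost every stable manifold. Later accounts and
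variations include \cite{BEFR,Ts}.

In this theory the fibers have finite dimension, the fiber maps are
invertible, and the smoothness $r$ is above a critical level. If the Lyapunov
exponents are $-w_1>\dots>-w_\ell$, the requirement is
\begin{equation}\label{crit}
r>w_\ell/w_1 .
\end{equation}
At a fixed point much is known without \eqref{crit}. Hartman \cite{H} proved
that every $C^{1,1}$ contraction is $C^1$ linearizable, and the loss of
smoothness is studied in \cite{ZZJ,TL}. Smooth linear factors corresponding
to part of the spectrum were obtained by Kvalheim and Revzen \cite{KR};
see Buza \cite{Bu} for semiflows in Banach spaces. These results involve one
base point. On a stable manifold the charts centered at different points must
also be compatible, and we know of no earlier result on this problem when
\eqref{crit} fails.

In this paper we treat all $r>1$. Let $p$ be the number of exponents with
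$w_i<rw_1$. Theorem \ref{Ext} shows that existence, uniqueness, and the
centralizer theorem hold, with no loss of smoothness, for a factor
corresponding to these $p$ exponents. The fibers may be Banach spaces, the
derivative need not be invertible, and no growth condition is placed on the
norms of a commuting extension. For invertible maps in finite dimension under
\eqref{crit} the factor is the whole fiber, and we recover the main theorem of
\cite{KS17}.

Our principal results concern the remaining directions. In view of Hartman's
theorem one might expect that stable manifolds of a $C^2$ diffeomorphism
always carry a coherent $C^1$ atlas. This is false, and we determine what is
true. By Theorem \ref{Fol}, if $p<\ell$ and the measure is non-atomic, then
there is still a coherent invariant atlas with the same structure group as in
\cite{KS17}. Its charts are bi-H\"older with any prescribed exponent below
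$$
\theta_*=w_{p+1}/w_\ell\le 1,
$$
and it changes the Lyapunov exponents as little as we wish. By Theorem
\ref{Sharp}, the bound $\theta_*$ is optimal for every $r$ and all ratios and
multiplicities of the exponents. For example, with exponents $-1,-3,-6$ the
optimal regularity is $r$ for $r>6$. It drops to $1$ for $3<r\le6$ and to
$1/2$ for $1<r\le3$. We do not settle whether, for $p<\ell$, the value
$\theta_*$ itself can be reached, or whether the exponents can be kept exactly.

The existence proof in Theorem \ref{Ext} follows the classical scheme used in
\cite{St,KS17}. Uniqueness comes from an expansion of orbits in the spirit of
Foias and Saut \cite{FS}; a related dynamical characterization of
sub-resonance maps appears in \cite{BEFR}. For Theorem \ref{Fol} we smooth the
map inside the elements of a partition of Ledrappier--Strelcyn type \cite{LS},
and we conjugate it to the original one as in Shub's theorem on expanding
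maps \cite{Sh}. Without domination, a $C^1$-small perturbation may destroy
Lyapunov exponents \cite{Bo}. We protect them by adding noise, an idea of
Ledrappier and Young \cite{LY} (see also \cite{FGQ}), and then replace the
noise by a deterministic perturbation, one binary digit at a time.

\section{Statements of results}

We write $r=N+\alpha>1$, where $N\ge1$ is an integer and $0\le\alpha\le1$.
The class $C^r$ is $C^{N,\alpha}$, or $C^N$ if $\alpha=0$. Its norm is the
maximum of the sup norms of the derivatives of orders $0,\dots,N$ and the
H\"older constant of the last one. We set $\beta=\min\{1,r-1\}$.
A measurable function $K\ge0$ is \emph{tempered} if
$\limsup \frac1n\log K(f^nx)\le0$ for almost every $x$. A positive function
$\sigma$ is a \emph{tempered radius} if $1/\sigma$ is tempered. For an
extension $\cF$ of $f$ we write
$\cF^n_x=\cF_{f^{n-1}x}\circ\dots\circ\cF_x$.

\begin{assumptions}\label{ass}
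The map $f$ is an invertible ergodic transformation of a Lebesgue probability
space $(X,\mu)$, and $E$ is a separable Banach space. The maps $\cF_x$ are
defined on balls of tempered radius in $E$, take values in $E$, fix $0$,
depend measurably on $x$, and have tempered $C^r$ norms.
For $F_x=D_0\cF_x$ there are numbers $0<w_1<\dots<w_p<w_*$ and a measurable
splitting
$$
E=E^1_x\oplus\dots\oplus E^p_x\oplus V_x,\qquad 0<\dim E^i_x<\infty,
$$
with tempered projections, $F_xE^i_x=E^i_{fx}$ and $F_xV_x\subset V_{fx}$.
For each $\e>0$ there is a tempered $K_\e$ such that for all $n\ge0$
\begin{equation}\label{met}
\|(F^n_x|_{E^i_x})^{\pm1}\|\le K_\e(x)e^{n(\mp w_i+\e)},\qquad
\|F^n_x|_{V_x}\|\le K_\e(x)e^{n(-w_*+\e)} .
\end{equation}
\end{assumptions}

The splitting is the one supplied by the Multiplicative Ergodic Theorem, in
finite dimension \cite{BP} or for quasi-compact cocycles with
$\log^+\|F_x\|\in L^1$ \cite{GQ}. We list the exponents from slow to fast,
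which reverses the order of \cite{KS17}. The $\e$-tempered functions of
\cite{KS17} are tempered in our sense by \cite[Proposition 4.1.3]{A}.

\medskip
\noindent{\bf Sub-resonance polynomials.}
Let $\cE_x=E^1_x\oplus\dots\oplus E^p_x$, and let $\pi_x$ and $\pi^i_x$ be the
projections to $\cE_x$ and $E^i_x$. A monomial of degree $s_j$ in $E^j_x$,
$j=1,\dots,p$, has \emph{weight} $\sum s_jw_j$. A polynomial map
$P:\cE_x\to\cE_y$ is \emph{sub-resonance} if all monomials in its $i$-th
component have weight at most $w_i$. We allow constant terms. Thus
\begin{equation}\label{triang}
P^i(u)=A_iu_i+S_i(u_1,\dots,u_{i-1})
\end{equation}
with linear $A_i$, which we call the \emph{diagonal blocks}. Compositions of
such maps are sub-resonance. If all $A_i$ are invertible, then $P$ has a
sub-resonance inverse \cite{GK}. Linear maps that respect the \emph{fast
flag}, formed by the spaces $\bigoplus_{j\ge i}E^j$, are sub-resonance, so the
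notion depends only on this flag.

\begin{theorem}[Normal forms for extensions]\label{Ext}
Let $\cF$ satisfy Assumptions \ref{ass} and suppose that $w_p<rw_1$.

\smallskip
\noindent{\bf (1)} There are convex sets $\cB_x$, containing balls of tempered
radius about $0$, such that $\cF_x(\cB_x)\subset\cB_{fx}$ and $\cF^n_x\to0$
exponentially and uniformly on $\cB_x$. There is a measurable family of maps
$\cH_x:\cB_x\to\cE_x$ with tempered $C^r$ norms, $\cH_x(0)=0$ and
$D_0\cH_x=\pi_x$, such that
$$
\cH_{fx}\circ\cF_x=\cP_x\circ\cH_x\quad\text{for almost every }x,
$$
where $\cP_x$ is an invertible sub-resonance polynomial with tempered
coefficients.

\smallskip
\noindent{\bf (2)} Let $\cF'$ be an extension satisfying the same hypotheses
with the same $r,w_1,\dots,w_p$, and let $\cH'$ be any family as in (1) for
$\cF'$. There are invariant sets $\La,\La'$ of full measure with the following
property. Let $x\in\La$, $y\in\La'$, $0\in O\subset\cB_x$, and let
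$\cG:O\to\cB'_y$ satisfy
$$
(\cF')^n_y\circ\cG=\cG_n\circ\cF^n_x\quad\text{on $O$ for infinitely many }n,
$$
where $\cG_n$ has $C^r$ norm $e^{o(n)}$ on a ball of radius $e^{-o(n)}$ about
$0$. Then $\cH'_y\circ\cG=Q\circ\cH_x$ on $O$ for a sub-resonance polynomial $Q$.
\end{theorem}

\begin{corollary}[Uniqueness and centralizer]\label{Cent}
{\bf (1)} Any two families as in Theorem \ref{Ext}(1) differ near $0$ by
invertible sub-resonance polynomials. They agree near $0$ if their Taylor
polynomials of degree $\lfloor w_p/w_1\rfloor$ agree.

\noindent{\bf (2)} Let $g:X\to X$ commute with $f$ and preserve the class of
$\mu$. Let $\cG_x$ be a measurable family of $C^r$ maps that fix $0$ and
satisfy $\cG_{fx}\circ\cF_x=\cF_{gx}\circ\cG_x$ on balls of tempered radius.
Then for almost every $x$ we have $\cH_{gx}\circ\cG_x=Q_x\circ\cH_x$ near $0$,
with $Q_x$ sub-resonance.
\end{corollary}

In \cite{KS17} the H\"older condition is imposed only at $0$. The proofs below
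apply unchanged to that norm, provided that $\cG_n(0)=0$ in part (2) of the
theorem.

\medskip
\noindent{\bf Normal forms on stable manifolds.}
From here on $\alpha>0$. Let $f$ be a $C^r$ diffeomorphism of a compact
manifold $\cM$ with an ergodic invariant probability measure $\mu$. Let
$-w_1>\dots>-w_\ell$ be the $\ell$ smallest Lyapunov exponents, assumed
negative, with multiplicities $m_i$. Let $W_x$ be the corresponding stable or
strong stable manifold \cite{R}, of dimension $m=\sum m_i$. We denote by $G$
the Lie group of invertible sub-resonance polynomial maps of
$\R^m=\R^{m_1}\times\dots\times\R^{m_\ell}$. It contains the translations.

\begin{definition}
An \emph{invariant atlas} is a measurable family of homeomorphisms
$\cK_x:W_x\to\R^m$ with $\cK_x(x)=0$, defined for $x$ in an invariant set
$\La$ of full measure, such that
\begin{itemize}
\item[(i)] $\cK_{fx}\circ f\circ\cK_x^{-1}\in G$ for all $x\in\La$;
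\item[(ii)] $\cK_y\circ\cK_x^{-1}\in G$ for all $x\in\La$ and $y\in W_x\cap\La$.
\end{itemize}
Let $A_{i,x}$ be the diagonal blocks of the map in (i). The atlas has
\emph{defect at most $\e$} if for almost every $x$, every $i$ and every
$u\ne0$, the limit $\lim\frac1n\log|A^n_{i,x}u|$ exists and is within $\e$ of
$-w_i$.
\end{definition}

Such an atlas makes almost every leaf a homogeneous space of $G$. Composing
with translations gives charts centered at all points of these leaves.

\begin{theorem}[Normal forms on stable manifolds]\label{Fol}
Let $r>1$ be arbitrary and let $p$ be the number of indices with $w_i<rw_1$.

\smallskip
\noindent{\bf (1)} There is a measurable family of surjective $C^r$
submersions $\cH_x:W_x\to\cE_x$ with $\cH_x(x)=0$ and $D_x\cH_x=\pi_x$, for $x$
in an invariant set $\La$ of full measure, such that $\cH_{fx}\circ f$ and all
$\cH_y$ with $y\in W_x\cap\La$ have the form $Q\circ\cH_x$ with $Q$ an
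invertible sub-resonance polynomial. The same holds almost everywhere for
$\cH_{gx}\circ g$ if $g$ is a $C^r$ diffeomorphism that commutes with $f$ and
preserves the class of $\mu$.

\smallskip
\noindent{\bf (2)} Suppose that $p<\ell$ and $\mu$ is non-atomic. For every
$0<\theta<\theta_*=w_{p+1}/w_\ell$ and every $\e>0$ there is an invariant atlas
of defect at most $\e$ such that $\cK_x$ and $\cK_x^{-1}$ are locally
$\theta$-H\"older. The first $p$ components of $\cK_x$ agree with $\cH_x$ up to
an invertible sub-resonance polynomial; in particular they are $C^r$.
\end{theorem}

If $p=\ell$, part (1) gives the $C^r$ atlas of defect $0$ found in
\cite{KS17}. The atlas in part (2) depends on choices, and we make no claim
about the centralizer for its last $\ell-p$ components.

\begin{theorem}[Sharpness]\label{Sharp}
Let the numbers $w_i$, $m_i$ and $r$ satisfy $1<r\le w_\ell/w_1$, with the
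normalization $w_\ell>\log3$. There is a $C^r$ diffeomorphism of $S^{m+1}$ with
a non-atomic ergodic measure, whose negative exponents are $-w_i$ with
multiplicities $m_i$, such that

\noindent{\bf (1)} no invariant atlas of defect $0$ consists of $C^1$
diffeomorphisms;

\noindent{\bf (2)} if $\theta_*<\theta\le1$ and $\e<\theta w_\ell-w_{p+1}$, no
invariant atlas of defect at most $\e$ has locally $\theta$-H\"older charts.
\end{theorem}

\section{Lyapunov norms and contraction estimates}

Sums and products of tempered functions are tempered. If $K$ is tempered and
$c>0$, then so are $\sum_{n\ge0} e^{-cn}K\circ f^n$ and
$K'=\sup_{n\ge0} e^{-cn}K\circ f^n$, and $K'\circ f\le e^cK'$. A function with
integrable logarithm is tempered. We call a $C^r$ map \emph{flat} if its
derivatives of orders $0,\dots,N$ vanish at $0$.

\begin{lemma}\label{contr}
Under Assumptions \ref{ass}, for each small $\e>0$ there are norms $|\cdot|_x$
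on $E$, equivalent to the given norm with tempered constants, whose unit balls
satisfy $\cF_x(\cB_x)\subset\cB_{fx}$. In these norms, for every flat $Z$,
\begin{align}
\|\cF^n_x\|_{C^r(\cB_x)}&\le e^{-n(w_1-3\e)},\label{c1}\\
\|Z\circ\cF^n_x\|_{C^r(\cB_x)}&\le c\,e^{-nr(w_1-3\e)}\|Z\|_{C^r(\cB_{f^nx})}.\label{c2}
\end{align}
Moreover, $\sup_{\cB_x}\|\cF^n_x\|\le e^{-nw_1+o(n)}$ for almost every $x$.
\end{lemma}

\begin{proof}
By the chain rule, if $u$ is a map on a unit ball with $\|u\|_{C^r}\le1$ and
$\Phi(0)=0$, then
\begin{equation}\label{comp}
\|\Phi\circ u\|_{C^r}\le c_r\|\Phi\|_{C^r}\|u\|_{C^r},
\end{equation}
where the norm of $\Phi$ is also taken on the unit ball.

Let $\|t\|_x=\sup_{n\ge0}e^{n(w_1-\e)}\|F^n_xt\|$. Then
$\|t\|\le\|t\|_x\le K(x)\|t\|$ with $K$ tempered. Put $|t|_x=\|t\|_x/\rho(x)$,
where $\rho\le1$ is a small tempered radius with $\rho\circ f\ge e^{-\e}\rho$.
In these norms $\|F_x\|\le e^{-w_1+2\e}$, and the nonlinear part
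$\cN_x=\cF_x-F_x$ has $C^r$ norm at most
$cK(fx)\|\cF_x\|_{C^r}\rho(x)^\beta$ on $\cB_x$. We choose $\rho$ so that $c_r$
times this bound is less than $e^{-w_1+3\e}-e^{-w_1+2\e}$. Then \eqref{c1}
follows from \eqref{comp} by induction.

Let $\gamma=e^{-n(w_1-3\e)}$. By Taylor's formula, $t\mapsto Z(\gamma t)$ has
norm at most $c\gamma^r\|Z\|_{C^r}$ on the unit ball. Applying \eqref{comp} to
it and to $u=\gamma^{-1}\cF^n_x$ gives \eqref{c2}. Finally, for any smaller
$\e'$ the images $\cF^n_x(\cB_x)$ eventually enter the balls constructed for
$\e'$. This gives the last claim.
\end{proof}

\section{Proof of Theorem \ref{Ext}}

We fix $\e$ with $r(w_1-3\e)>w_p+\e$ and take $\cB_x$ from Lemma \ref{contr}.

\subsection{The polynomial $\cP$ and the Taylor polynomial of $\cH$}
We use induction on $i$. Suppose that $\cH^{<i}=(\cH^1,\dots,\cH^{i-1})$ has
been constructed; for $i=1$ it is empty. We seek $\cH^i_x:\cB_x\to E^i_x$, and
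a polynomial $S_x$ with monomials of degree at least $2$ and weight at most
$w_i$, such that
\begin{equation}\label{hom}
\cH^i_{fx}\circ\cF_x=F_x\cH^i_x+S_x\circ\cH^{<i}_x .
\end{equation}
We first solve this equation up to order $N$ by a polynomial
$H_x=\pi^i_x+\sum_{q=2}^NH^{(q)}_x$. The terms of degree $q$ give
$$
H^{(q)}_{fx}\circ F_x-F_xH^{(q)}_x-S^{(q)}_x\circ\pi_x+T_x=0,
$$
where $T_x:E\to E^i_{fx}$ is a tempered homogeneous polynomial determined by
the previous steps. Give $V_x$ the weight $w_*$ and write $T_x=T'_x+T''_x$,
where $T'_x$ collects the terms of weight at most $w_i$. As $q\ge2$, these
involve only $E^1_x,\dots,E^{i-1}_x$. We set
$$
S^{(q)}_x=T'_x,\qquad
H^{(q)}_x=\sum_{n\ge0}(F^{n+1}_x|_{E^i_x})^{-1}\,T''_{f^nx}\circ F^n_x .
$$
The finitely many weights occurring in $T''$ exceed $w_i$. By \eqref{met} the
series converges exponentially to a tempered polynomial, and it solves the
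equation.

\subsection{The factor map $\cH$}
The error $Z_x=H_{fx}\circ\cF_x-F_xH_x-S_x\circ\cH^{<i}_x$ is flat and has
tempered $C^r$ norm. By \eqref{met}, \eqref{c2} and the choice of $\e$, the
series
$$
\cH^i_x=H_x+\sum_{n\ge0}(F^{n+1}_x|_{E^i_x})^{-1}\,Z_{f^nx}\circ\cF^n_x
$$
converges exponentially in $C^r(\cB_x)$. Its sum is measurable, has tempered
norm, and satisfies \eqref{hom}. This proves part (1).

\subsection{Expansion of orbits}
Fix a typical $x$ and write $x_n=f^nx$ and $u_n=\cF^n_x|_{\cB_x}$. Let
$0=\la_0<\la_1<\dots<\la_J=w_p$ be all weights of monomials that do not exceed
$w_p$. Let $\la_{J+1}$ be the minimum of $rw_1$, $w_*$, and the weights
greater than $w_p$. For $j\le J$ let $\Pi_j$ be the finite-dimensional space
of functions $Q\circ\cH_x$, where $Q$ is a real polynomial with $Q(0)=0$ and
monomials of weight at most $\la_j$. For a bounded map $u$ from $\cB_x$ to a
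Banach space $E'$, let $d_j(u)$ be its distance to $\Pi_j\otimes E'$ in the sup
norm. Note that $d_j(Lu)\le\|L\|\,d_j(u)$ for linear $L$.

\begin{lemma}\label{expand}
Let $0\le j\le J$, and let $\Phi_n$ be maps with $\Phi_n(0)=0$ and $C^r$ norm
$e^{o(n)}$ on balls of radius $e^{-o(n)}$. Then
$d_j(\Phi_n\circ u_n)\le e^{-n\la_{j+1}+o(n)}$.
\end{lemma}

\begin{proof}
The case $j=0$ follows from Lemma \ref{contr}. Suppose that the claim holds
for smaller indices. Applying it to $\Phi_n=\Id$ and subtracting successive
approximations, we get
$$
u_n=u_{n,1}+\dots+u_{n,j},\qquad \|u_{n,a}\|\le e^{-n\la_a+o(n)},
$$
where $u_{n,a}\in\Pi_a\otimes E$ for $a<j$.

Assume first that $D_0\Phi_n=0$, and insert this sum into Taylor's formula for
$\Phi_n$. The remainder is at most $e^{-nrw_1+o(n)}$. Each other term is a
multilinear form of norm $e^{o(n)}$ evaluated at $u_{n,a_1},\dots,u_{n,a_q}$,
with $q\ge2$. If $\sum\la_{a_i}\le\la_j$, then all $a_i<j$ and the term takes
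the form allowed in $\Pi_j\otimes E'$. Otherwise $\sum\la_{a_i}\ge\la_{j+1}$ and
the term is at most $e^{-n\la_{j+1}+o(n)}$. So the claim holds in this case.

It remains to estimate $d_j(u_n)$. If $w_i\le\la_j$, then
$\cH^i_{x_n}\circ u_n=(\cP^n_x)^i\circ\cH_x$ lies in $\Pi_j\otimes E$. The map
$\cH^i_{x_n}-\pi^i_{x_n}$ has zero derivative at $0$, so the first case gives
the bound for $\pi^i_{x_n}u_n$. Let $\pi'_n$ be the projection to the sum of
$V_{x_n}$ and the remaining spaces $E^i_{x_n}$. Then
$$
\pi'_nu_n=F^n_x\pi'_0u_0+\sum_{a<n}F^{n-a-1}_{x_{a+1}}\,\pi'_{a+1}\,\cN_{x_a}\circ u_a .
$$
By \eqref{met}, $\|F^{n-a}_{x_a}\pi'_a\|\le e^{-(n-a)\la_{j+1}+o(n)}$ uniformly
in $a\le n$. The first case, applied to $\cN_{x_a}$, now gives the bound for
$\pi'_nu_n$.
\end{proof}

\subsection{Proof of part (2)}
Write $y_n$ for the orbit of $y$ and $\cP'$ for the normal form of $\cF'$. For
$a\le n$ let $v_a=((\cP')^{n-a}_{y_a})^{-1}$, a polynomial map on $\cE'_{y_n}$.
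By \eqref{triang}, its components satisfy
$$
v_a^i=((F')^{n-a}_{y_a})^{-1}v^i_n-\sum_{b=a}^{n-1}((F')^{b+1-a}_{y_a})^{-1}
S'_{i,y_b}(v^1_b,\dots,v^{i-1}_b).
$$
The monomials of $S'_i$ have weight at most $w_i$ and tempered coefficients.
Induction on $i$ shows that $\|v^i_a\|\le e^{(n-a)w_i+o(n)}$ uniformly in $a$,
in the $C^r$ norm on the unit ball.

The points $\cG_n(0)=(\cF')^n_y(\cG(0))$ tend to $0$ exponentially. Hence
$\phi_n=v^i_0\circ\cH'_{y_n}\circ\cG_n$ has $C^r$ norm at most $e^{nw_i+o(n)}$
on a ball of radius $e^{-o(n)}$. The $i$-th component $\phi$ of
$\cH'_y\circ\cG$ equals $\phi_n\circ u_n$ on $O$ for infinitely many $n$. Let
$\la_j=w_i$. By Lemma \ref{expand}, on $O$ the map $\phi-\phi(0)$ is within
$e^{-n(\la_{j+1}-\la_j)+o(n)}$ of the finite-dimensional space
$\Pi_j\otimes (E')^i_y$. So it lies in this space, which proves part (2).
\qed

\subsection{Proof of Corollary \ref{Cent}}
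For (1) take $\cG=\cG_n=\Id$. The resulting $Q$ has degree at most
$\lfloor w_p/w_1\rfloor$ and $D_0Q=\Id$. Since $\cH_x$ is a submersion at $0$,
the Taylor polynomials of this degree determine $Q$. For (2) take $y=gx$ and
$\cG_n=\cG_{f^nx}$. By \eqref{c1} the commutation relation can be iterated on
a fixed neighborhood of $0$. By Poincar\'e recurrence, the norms of $\cG_n$ are
bounded on a ball of fixed radius for infinitely many $n$.
\qed

\section{Proof of Theorem \ref{Fol}}

\subsection{Proof of part (1)}\label{part1}
The local stable manifolds are graphs over balls of tempered radius in
$T_xW_x$, with tempered $C^r$ norms; see \cite{R,BP} and
\cite[Section 5.1]{KS17}. In these charts $f$ becomes an extension satisfying
Assumptions \ref{ass}, and Theorem \ref{Ext} gives $\cH_x$ near $x$.

Compact subsets of $W_x$ contract exponentially, so they eventually lie in any
balls of tempered radius about $f^nx$. Hence
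\begin{equation}\label{extend}
\cH_x=(\cP^n_x)^{-1}\circ\cH_{f^nx}\circ f^n
\end{equation}
extends $\cH_x$ to a submersion on $W_x$. The polynomials $\cP^n_x$ have bounded
degree and tend to $0$ exponentially near $0$, and therefore on every compact
set. The images of the local maps contain balls of tempered radius, so $\cH_x$
is onto.

Let $y\in W_x\cap\La$, and take a compact neighborhood in $W_x$ of $x$ and $y$.
We apply Theorem \ref{Ext}(2) to its image at a late time, with $\cG_n$ the
transition maps between the charts along the two orbits. By \eqref{extend},
$\cH_y=Q\circ\cH_x$ on this neighborhood. A polynomial is determined by its
values on an open set, so $Q$ does not depend on the neighborhood. It is
invertible by symmetry. The same argument, with $\cG_n$ given by $g$, treats a
commuting diffeomorphism.

\subsection{A partition into cells}
The rest of the section proves part (2). We fix a small $\e>0$, and obtain a
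H\"older exponent $\theta_*-O(\e)$ and defect $O(\e)$. Let
$k=m_{p+1}+\dots+m_\ell$, and write points of $\R^m$ as
$t=(s,v)\in\R^{m-k}\times\R^k$. By part (1), $V=\ker D\cH_x$ is a well-defined
invariant distribution on the leaves. Let $L_j$ be the sum of the $j$ largest
exponents on $V$, counted with multiplicity.

There are a compact set $\Gamma\subset\La$ of positive measure and constants
$r_0,c_0$ as follows. For $x\in\Gamma$ there is a disk $W^0_x\subset W_x$,
containing the leafwise $r_0$-ball about $x$, on which the distances in $W_x$
and $\cM$ are comparable within $c_0$. It has a chart onto a ball in $\R^m$
whose component $s$ is $\cH_x$, written in an orthonormal basis adapted to the
fast flag. The chart and its inverse have $C^r$ norms at most $c_0$ and depend
continuously on $x$ in the $C^1$ topology. For $q\in W^0_x$ and $0\le i\le n$,
\begin{gather}
\|Df^n|_{T_qW}\|\le c_0e^{n(-w_1+\e)},\qquad
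\|(Df^n|_{T_qW})^{-1}\|\le c_0e^{n(w_\ell+\e)},\label{P1}\\
\begin{gathered}
\|Df^{n-i}|_{V_{f^iq}}\|\le c_0e^{-(n-i)w_{p+1}+\e n},\\
\|(Df^{n-i}|_{T_{f^iq}W/V})^{-1}\|\le c_0e^{(n-i)w_p+\e n},
\end{gathered}\label{P2}\\
c_0^{-1}e^{n(L_j-\e)}\le\|\wedge^jDf^n|_{V_q}\|\le c_0e^{n(L_j+\e)}.\label{P3}
\end{gather}
These are the usual estimates on a Pesin set \cite{BP}, \cite[Theorem 4.1]{R}.
Indeed, in the charts $V$ is vertical. If the disks are small, the cocycles on
$TW$, $V$ and $TW/V$ along the orbit of $q$ are uniformly close, in Lyapunov
norms, to those along the orbit of $x$. This gives the upper bounds, and an
invariant cone gives the lower bound in \eqref{P3}. Below, $c$ denotes positive
constants that depend only on these data and on $f$.

Fix $n_0$ so that $e^{\e n_0}$ is large compared with a power of $c_0$
depending on $m$. Take a non-periodic point $a$ in the support of
$\mu|_\Gamma$, and an open ball $B$ about $a$ of radius $r_1\ll r_0$ with
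$f^nB\cap B=\emptyset$ for $0<n<n_0$. By Fubini's theorem we may choose $r_1$
so that $\phi=\log^+(1/|d(\cdot,a)-r_1|)$ is in $L^2(\mu)$. We shrink $\Gamma$
so that $\Gamma\subset B$.

The sets $D=W^0_x\cap B$, $x\in\Gamma$, are called \emph{plaques}, and $U$ is
their union. By \eqref{P1}, $f^nD$ has leafwise diameter at most $cr_1$. So if
$f^nD$ meets a plaque $D'=W^0_{x'}\cap B$, then
\begin{equation}\label{plaque}
f^nD\subset W^0_{x'}\quad\text{and}\quad f^nD\cap B\subset D'\qquad(n\ge0).
\end{equation}
Likewise, two plaques in one leaf coincide or are at leafwise distance at
least $r_0/2$. We choose a point of $\Gamma$ in each plaque in a Borel way and
use its chart for the whole plaque.

Call two points of a plaque equivalent if they return to $U$ at the same
times. A \emph{cell} is a non-empty leafwise interior of an equivalence class.
By \eqref{plaque},
\begin{equation}\label{markov}
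\text{if $\Om$ is a cell and $f^n\Om$ meets $U$, $n\ge0$, then $f^n\Om$ lies in a cell.}
\end{equation}
Let $\delta(q)\le1$ be the distance, in the chart, from $q\in U$ to the
complement of its cell, and let $\delta(q)=0$ if $q$ is in no cell. This
function is Borel, since by \eqref{plaque} the image of a compact part of a
plaque lies in $U$ exactly when it meets the $\sigma$-compact set $U$ and lies
in $B$. Two points of a plaque are equivalent if their iterates are never
separated by $\partial B$. Thus \eqref{P1} gives
$$
\log(1/\delta)\le c+\sum_{n\ge0}\bigl(\phi\circ f^n-nw_1/2\bigr)^+ .
$$
As $\phi\in L^2$, we conclude that
\begin{equation}\label{logint}
\log(1/\delta)\in L^1(U,\mu).
\end{equation}

If an orbit visits a cell twice, it converges to a periodic orbit. As $\mu$ is
ergodic and non-atomic, almost every orbit visits each cell at most once, and
every cell has measure zero. A cell is determined by its plaque and its set of
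return times. Hence there is an increasing sequence of finite Borel partitions
into unions of cells which separates the cells. In particular there are Borel
unions of cells $Y$ with arbitrarily small positive measure. We will specify
one in Lemma \ref{kicks}. Let $R=f^\tau$ be the first return map to $Y$. By
\eqref{markov}, $\tau$ is constant on each cell of $Y$.

\subsection{Perturbations inside the cells}
We call a map $\Theta$ \emph{admissible} if it is the identity outside $Y$,
and on each cell of $Y$ it has the form $t\mapsto t+(0,e(t))$, where $e$ is
$C^1$ and
$$
|e|\le\tfrac12\delta^{1+\beta},\qquad \|De\|\le\tfrac12\delta^\beta .
$$
In each chart, the extension of $e$ by zero is $C^1$ with $\|De\|\le\frac12$.
So $\Theta$ is a $C^1$ diffeomorphism of each leaf. It preserves each cell and
each fiber of $\cH_x$, and $D\Theta=\Id$ outside $Y$. We set
$\tilde f=f\circ\Theta$ and $\theta=(w_{p+1}-2\e)/(w_\ell+4\e)$.

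\begin{lemma}\label{conj}
On each cell $\Om$ the maps $h_n=\tilde f^n\circ f^{-n}$ converge uniformly to
a homeomorphism $h:\Om\to\Om$ that preserves the coordinate $s$. The maps
$h^{\pm1}$ are $\theta$-H\"older, $\delta(h(q))\ge c\,\delta(q)^{1/\theta}$, and
$h\circ f^n=\tilde f^n\circ h$ on $\Om$ whenever $f^n\Om\subset U$, $n\ge0$. The
constants and the rate of convergence do not depend on $Y$, $\Theta$ or $\Om$.
\end{lemma}

\begin{proof}
An orbit of $\tilde f$ starting in $U$ consists of $f$-orbits starting in $U$,
joined by applications of $\Theta$ at least $n_0$ steps apart. The maps
$D\Theta^{\pm1}$ are bounded and preserve $V$. By the choice of $n_0$, each
junction costs a factor less than $e^{\e n_0}$. Therefore
\begin{equation}\label{tilde}
\begin{gathered}
\text{the upper bounds in \eqref{P1}--\eqref{P3} hold for $\tilde f$ and $q\in U$,}\\
\text{with $c$ and $2\e$ in place of $c_0$ and $\e$.}
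\end{gathered}
\end{equation}
For $u_0\in T_qW$, $q\in U$, put $u_i=D\tilde f^iu_0$, and let $u_i^\perp$ be
its component orthogonal to $V$. Since $V$ is invariant and $D\tilde f$ is
bounded, \eqref{tilde} gives
$$
|u_n|\le|u_n^\perp|+ce^{2\e n}\Bigl(e^{-nw_{p+1}}|u_0|
+\sum_{i<n}e^{-(n-i)w_{p+1}}|u_i^\perp|\Bigr).
$$
It also gives $|u_i^\perp|\le ce^{(n-i)w_p+2\e n}|u_n^\perp|$. As
$w_p<w_{p+1}$, we obtain
\begin{equation}\label{shear}
|u_n|\le ce^{4\e n}\bigl(e^{-nw_{p+1}}|u_0|+|u_n^\perp|\bigr).
\end{equation}

We have $h_n=\Theta_1\circ\dots\circ\Theta_n$, where
$\Theta_j=f^j\circ\Theta\circ f^{-j}$. The map $\Theta_j$ preserves the image
under $f^j$ of each cell and is the identity elsewhere. By \eqref{markov} each
such image lies in $\Om$ or is disjoint from it. So $h_n$ preserves $\Om$ and
fixes $\partial\Om$ pointwise. It also preserves $s$.

Let $q\in\Om$ and $q'=f^{-n}q$. Then $h_n(q)=\tilde f^n(q')$ and
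$h_{n-1}(q)=\tilde f^n(\Theta^{-1}q')$. If $q'\ne\Theta^{-1}q'$, these two points
are joined by a vertical segment inside a cell. Hence by \eqref{tilde}
\begin{equation}\label{disp}
|h_n-h_{n-1}|\le ce^{-n(w_{p+1}-2\e)} .
\end{equation}
Next, let $j\le n$ be the largest index with $f^{-j}q\in U$, so that
$D_qh_n=D_qh_j$. For a unit vector $u\in T_qW$ we apply \eqref{shear} at time
$j$ to $u_0=Df^{-j}u$. Here $|u_0|\le ce^{j(w_\ell+2\e)}$, and $|u_j^\perp|\le c$
because $h_j$ preserves $s$. Thus
\begin{equation}\label{lip}
\|Dh_n\|\le ce^{n(w_\ell-w_{p+1}+6\e)}\quad\text{on }\Om .
\end{equation}
Exchanging the roles of $f$ and $\tilde f=f\circ\Theta$ gives \eqref{disp} and
\eqref{lip} for $h_n^{-1}=f^n\circ\tilde f^{-n}$.

In the chart, extend $h_n|_\Om$ by the identity to $\R^m$. Then \eqref{lip} is a
global Lipschitz bound. By \eqref{disp}, $h_n$ and $h_n^{-1}$ converge to
mutually inverse maps, and
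$$
|h(t)-h(t')|\le ce^{-n(w_{p+1}-2\e)}+ce^{n(w_\ell-w_{p+1}+6\e)}|t-t'|
$$
for all $n$. Choosing $e^{-n(w_\ell+4\e)}$ comparable to $|t-t'|$ shows that $h$
is $\theta$-H\"older. The same holds for $h^{-1}$. Since $h^{-1}$ fixes the
complement of $\Om$, we get $\delta(q)\le c\,\delta(h(q))^\theta$. The conjugacy
equation is the limit of $h_{j+n}\circ f^n=\tilde f^n\circ h_j$.
\end{proof}

\subsection{Smoothing the return map}
Let $\Om\subset Y$ be a cell with $\tau<\infty$; on other cells we take
$\Theta=\Id$. In the charts, $R(s,v)=(R^s(s),R^v(s,v))$, where $R^s$ is an
invertible sub-resonance polynomial by part (1). The $C^{1,\beta}$ norms of
$R^{\pm1}$ are at most $e^{c\tau}$.

Let $\Delta$ be the regularized distance \cite[Chapter VI, \S2]{Ste} on $\Om$.
It is $C^\infty$, and after scaling $c\delta\le\Delta\le\delta/2$,
$|D\Delta|\le1$, and $|D^j\Delta|\le c_j\delta^{1-j}$. Being built from Whitney
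cubes, it depends measurably on $\Om$. With an even smooth probability density
$\varrho$ supported in the unit ball, and $\eta=e^{-c'\tau}$, put
$$
\bar R(t)=\Bigl(R^s(s),\ \int R^v\bigl(t-\eta\Delta(t)y\bigr)\varrho(y)\,dy\Bigr).
$$
Since $\int y\varrho(y)\,dy=0$, we have
$$
|\bar R-R|\le e^{c\tau}(\eta\delta)^{1+\beta},\qquad
\|D\bar R-DR\|\le e^{c\tau}(\eta\delta)^\beta .
$$
The image under $R$ of the $\delta(t)$-ball about $t$ contains the
$e^{-c\tau}\delta(t)$-ball about $R(t)$. So if the constant $c'$ is large,
$\Theta^0=R^{-1}\circ\bar R$ is defined on $\Om$ and is admissible with
$\frac1{10}$ in place of $\frac12$.

We add a second perturbation. For $\xi=(b,S)$ in the cube
$\Xi=[-1,1]^k\times[-1,1]^{k\times k}$ let
$$
\kappa_\xi(s,v)=\bigl(s,\ v+\varphi(s,v)(b+Sv)\bigr),\qquad \varphi=c''\Delta^2 .
$$
If the constant $c''$ is small, then for every choice of parameters
$\xi(\Om)\in\Xi$ the map $\Theta=\Theta^0\circ\kappa_{\xi(\Om)}$ is admissible.
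The return map of $\tilde f$ on $\Om$ is
$\tilde R=\tilde f^\tau=\bar R\circ\kappa_{\xi(\Om)}$. It is $C^\infty$, and
\begin{equation}\label{smooth}
\|D^j\tilde R\|\le c_j(\eta\delta)^{-j}\qquad(j\ge1).
\end{equation}
For the component $v$ this follows by differentiating the kernel. The
component $s$ is a polynomial of bounded degree which is bounded on $\Om$, so
it satisfies the same estimate.

\subsection{Preserving the Lyapunov exponents}
We measure exponents of cocycles over $R$ per unit time of $f$; that is, we
multiply them by $\mu(Y)$.

\begin{lemma}\label{kicks}
There are a set $Y$ and a Borel choice of $\xi(\Om)$ such that the Lyapunov
exponents of the cocycle $\partial_v\tilde R(h(x))$ over $R$ are within
$(3k+1)\e$ of the corresponding exponents of $Df|_V$.
\end{lemma}

\begin{proof}
For a $k\times k$ matrix let $\Sigma(M)=\sum_{j=1}^k\log\|\wedge^jM\|$. For a
typical $x\in Y$ the cells $\Om_i\ni R^ix$, $i\in\Z$, are distinct, so we may
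assign to them any parameters $\xi_i\in\Xi$. Put $z_i=h(R^ix)$ and
$M_i=\partial_v\tilde R(z_i)$. By Lemma \ref{conj},
$$
z_i=\lim_{n\to\infty}\tilde R^n(R^{i-n}x)
$$
uniformly in the parameters. So $z_i$ depends only on $x$ and on the $\xi_j$
with $j<i$, and $\Sigma(M_{n-1}\cdots M_0)$ is continuous in $(\xi_i)$ for the
product topology. Its absolute value is at most $c\sum_{i<n}\tau(R^ix)$, which
is integrable.

Write $\xi=\sum_{\nu\ge1}2^{-\nu}\zeta_\nu$ with digits
$\zeta_\nu\in\{\pm1\}^{k+k^2}$. At \emph{stage} $\nu\ge0$ the first $\nu$ digits
of $\xi_i$ are given by Borel functions of the cell $\Om_i$. All other digits
are independent, uniformly distributed, and independent of $x$. Let
$$
a^\nu_n=\int_Y\mathbb E\,\Sigma(M_{n-1}\cdots M_0)\,d\mu,\qquad
\omega_\nu=\inf_n a^\nu_n/n .
$$
The sequence $a^\nu_n$ is subadditive, so $\omega_\nu=\lim a^\nu_n/n$. We claim
that
\begin{equation}\label{super}
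a^\nu_{n+n'}\ge a^\nu_n+a^\nu_{n'}-C_\nu,\qquad
C_\nu=c_\nu'\int_Y\bigl(1+\log(1/\delta)\bigr)d\mu,
\end{equation}
where $c'_\nu$ depends neither on $Y$ nor on the chosen functions.

To see this, fix $x$ and all parameters except $\xi_n=(b,S)$. This fixes
$A_-=M_{n-1}\cdots M_0$ and $z_n=(s,v)$. Let $u=b+Sv$. Then
$$
\kappa_{\xi_n}(z_n)=(s,v+\varphi u),\qquad
J:=\partial_v\kappa_{\xi_n}(z_n)=\Id+u\,\partial_v\varphi+\varphi S,
$$
with $\varphi$ evaluated at $z_n$. Hence $M_{n+n'-1}\cdots M_n=A_+J$, where
$A_+$ depends on $\xi_n$ only through $u$. The pair $(u,S)$ has bounded support
and density at most $2^{\nu(k+k^2)}$. Fix $u$ and $j$. The singular value
decompositions of $A_\pm$ give isometric embeddings $I_\pm:\R^j\to\R^k$ with
$$
\|\wedge^j(A_+JA_-)\|\ge\|\wedge^jA_+\|\,\|\wedge^jA_-\|\,|\det(I_+^TJI_-)| .
$$
The determinant equals $\varphi^j\det(Z+I_+^TSI_-)$ with $Z$ independent of $S$.
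On each line $S+\R\,I_+I_-^T$ the last factor is a monic polynomial of degree
$j$. So the integral of $\log^+(1/|\det(Z+I_+^TSI_-)|)$ over a bounded set of
matrices $S$ is bounded, uniformly in $Z$ and $I_\pm$. Finally,
$|\Sigma(A_+J)-\Sigma(A_+)|\le c$, and
$\varphi(z_n)\ge c\,\delta(R^nx)^{2/\theta}$ by Lemma \ref{conj}. Summing over
$j$ and integrating proves \eqref{super}. Consequently, for every $n$,
\begin{equation}\label{finite}
(a^\nu_n-C_\nu)/n\le\omega_\nu\le a^\nu_n/n .
\end{equation}

Let $\omega_*=\sum_jL_j-(k+1)\e$. By \eqref{P3} and Kac's formula
$\int_Y\tau\,d\mu=1$, we have $a^0_1\ge\sum_j L_j-k\e-c\mu(Y)$. By \eqref{logint}
and \eqref{finite} we can choose $Y$ so small that $\omega_0>\omega_*$.

Suppose that $\omega_\nu>\omega_*$, and fix $n$ with
$\omega_\nu-C_{\nu+1}/n>\omega_*$. Take one of our finite partitions into unions
of cells, and assign independent uniform values of $\zeta_{\nu+1}$ to its
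elements. As the partition is refined, any finitely many of the cells $\Om_i$
fall into different elements. So for almost every $x$ the law of
$(\zeta_{\nu+1}(\Om_i))_{i\in\Z}$ converges weakly to the law it has at stage
$\nu$. By continuity and dominated convergence, the average of $a^{\nu+1}_n$
over the assignments tends to $a^\nu_n\ge n\omega_\nu$. Therefore some
assignment satisfies $(a^{\nu+1}_n-C_{\nu+1})/n>\omega_*$. For this assignment
$\omega_{\nu+1}>\omega_*$ by \eqref{finite}.

The induction defines all digits, and hence $\xi(\Om)$. The parameters at
stage $\nu$ converge uniformly to these, so for the final choice
$$
\int_Y\Sigma(M_{n-1}\cdots M_0)\,d\mu=\lim_{\nu\to\infty} a^\nu_n\ge n\omega_*
\quad\text{for all }n.
$$
Let $\tilde L_j$ be the sum of the $j$ largest exponents of the resulting
cocycle. We have shown that $\sum\tilde L_j\ge\sum L_j-(k+1)\e$, while
$\tilde L_j\le L_j+2\e$ by \eqref{tilde}. Thus
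$-(3k-1)\e\le\tilde L_j-L_j\le2\e$ for each $j$, and the lemma follows.
\end{proof}

\subsection{The atlas}
For $x\in Y$ let $z(x)\in\R^m$ be the point $h(x)$ in the chart of its plaque,
and define
$$
\tilde\cF_x(t)=\tilde R(z(x)+t)-z(Rx),\qquad |t|\le\delta(h(x))/2 .
$$
This is an extension of $R$ that fixes $0$. The functions $\tau$ and
$\log(1/\delta\circ h)$ are integrable on $Y$. So the radius is tempered, and
by \eqref{smooth} so is every $C^j$ norm. The derivative at $0$ preserves the
vertical space, and $\log\|(D_0\tilde\cF_x)^{\pm1}\|\le c\tau$. Since $h$
preserves $s$, the exponents on the quotient are $-w_1,\dots,-w_p$. The
vertical exponents are given by Lemma \ref{kicks}.

We apply Theorem \ref{Ext} to $\tilde\cF$, using all its exponents and a
sufficiently high smoothness. This gives diffeomorphisms $\tilde\cH_x$ on balls
of tempered radius, and polynomials $\tilde\cP_x$. We identify their target
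with $\R^m$ by a measurable isometry that takes the fast flag to a refinement
of the standard one. A strict inequality $\sum s_jw_j>w_i$ persists under small
changes of the exponents, and only finitely many such inequalities matter. So
for small $\e$, every invertible map that is sub-resonance for the new
exponents belongs to $G$.

Define $\cK_x(q)=\tilde\cH_x(h(q)-z(x))$ for $q$ near $x\in Y$. Then
$\cK_{Rx}\circ R=\tilde\cP_x\circ\cK_x$. The cell of $R^nx$ contains a ball of
tempered radius about this point, and $h^{\pm1}$ are H\"older. So, as in Section
\ref{part1}, this equation extends $\cK_x$ to a homeomorphism $W_x\to\R^m$,
and $\cK_x^{\pm1}$ are locally $\theta$-H\"older. For $x\notin Y$ put
$\cK_x=\cK_{f^jx}\circ f^j$, where $j>0$ is the first entry time to $Y$. Then
$\cK_{fx}\circ f\circ\cK_x^{-1}$ is $\tilde\cP_x$ on $Y$ and $\Id$ elsewhere.
Thus (i) holds, and the defect is at most $(3k+1)\e$.

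Let $x$ and $y$ be typical points of one leaf. At all late times $n$ with
$f^nx\in Y$, the point $f^ny$ lies in the cell of $f^nx$. From some time on,
therefore, the two orbits visit the same cells of $Y$. Along them $\tilde\cF$ is
the same sequence of maps $\tilde R$, written in coordinates that differ by
translations. We apply Theorem \ref{Ext}(2) with these translations as
$\cG_n$. As in Section \ref{part1}, we get $\cK_y\circ\cK_x^{-1}\in G$, which is
(ii).

Finally, consider $\tilde\cF$ with only its first $p$ exponents. Up to linear
identifications respecting the fast flags, both the first $p$ components of
$\tilde\cH_x$ and the coordinate $s$ are families as in Theorem \ref{Ext}(1).
By Corollary \ref{Cent}(1) they differ by an invertible sub-resonance
polynomial. Since $h$ preserves $s$, this gives the last assertion of part (2)
near $x$, and by invariance on all of $W_x$.
\qed

\section{Proof of Theorem \ref{Sharp}}

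\subsection{The example}
Let $A$ act on $\R^{m_i}$ as multiplication by $e^{-w_i}$. Put $b=e^{-w_1}$ and
$a=e^{-w_\ell}<1/3$. Let $t_1$ be a coordinate in $\R^{m_1}$ and $e_*$ a basis
vector of $\R^{m_\ell}$. Let $e_j$, $j\in\Z/k\Z$, be the standard basis of
$V=\R^{m_{p+1}}\times\dots\times\R^{m_\ell}$. Take a small smooth function
$\gamma$ that is positive on an interval $(t_-,t_+)$ with $b<t_-<t_+<1$ and
vanishes elsewhere. Define
$$
\phi_n(t_1)=\sum_{j\in\Z}\gamma(b^{-j}t_1)\,A^je_{j+n}\in V .
$$
Then $A^{-n}\phi_0(b^nt_1)=\phi_n(t_1)$, and $\phi_n$ depends only on $n$ modulo
$k$. For $j\ge0$ the $j$-th term lives at scale $b^j$ and has size $O(b^{jr})$,
because $w_{p+1}\ge rw_1$. Hence $\phi_0$ is $C^r$, with $D\phi_0(0)=0$. For
$\omega\in\{0,1\}$ let
$$
f_\omega(t)=A\bigl(t+\omega\phi_0(t_1)\bigr)+\tfrac23\omega e_* .
$$
These maps send the cube $[-1,1]^m$ to disjoint subsets of its interior.

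On the two boxes $[-1,1]^m\times\{|y-\omega+\frac12|\le\frac14\}$ we put
$$
f(t,y)=\bigl(f_\omega(t),\,5(y-\omega+\tfrac12)\bigr).
$$
For $\gamma=0$ this is an affine horseshoe, and it extends to a smooth
diffeomorphism of $S^{m+1}$. Precomposing with a cut-off of the $C^1$-small
shear $t\mapsto t+\phi_0(t_1)$ gives a $C^r$ extension in general. Let $\mu$ be
the $(\frac12,\frac12)$ Bernoulli measure on the horseshoe, whose points we
write as $x=(\omega_n)_{n\in\Z}$. They have $t_1=0$, so the negative exponents
are those of $A$.

We have
\begin{equation}\label{iter}
f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0}(t)
=A^n\Bigl(t+\sum_{j<n}\omega_j\bigl(\phi_j(t_1)+\tfrac23a^{-j-1}e_*\bigr)\Bigr).
\end{equation}
These maps eventually send any compact set into the cube. So the coordinate
$t$ on the local stable manifold extends to a parametrization
$\iota_x:\R^m\to W_x$ with $f\circ\iota_x=\iota_{fx}\circ f_{\omega_0}$. Let
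$x^{(n)}\in W_x$ be obtained from $x$ by changing the digit $\omega_n$, $n\ge0$.
By \eqref{iter},
\begin{equation}\label{flip}
\iota_{x^{(n)}}^{-1}\circ\iota_x(t)=t\pm\bigl(\phi_n(t_1)+\tfrac23a^{-n-1}e_*\bigr).
\end{equation}

\subsection{Charts along the fastest direction}
Suppose that an atlas as in (1) or (2) exists, and let
$K_x=\cK_x\circ\iota_x$. In case (1) we take $\theta=1$ and $\e=0$. Let
$u\in\R^{m_\ell}$, and let $i$ be the first component in which $K_x(t+u)$ and
$K_x(t)$ differ. By \eqref{triang} this component of the difference evolves
under $A^n_{i,x}$. The two orbits enter the cube and differ by $a^nu$. By
recurrence, the H\"older constant of $K_{f^nx}$ on the cube is bounded for
infinitely many $n$. Hence $w_i+\e\ge\theta w_\ell$.

In case (2) this gives $i>p+1$. We let $\bar K_x$ consist of the first $p+1$
components of $K_x$; it is invariant under translation by $\R^{m_\ell}$.

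In case (1) we get $i=\ell$, and we put $\bar K_x=K_x$. The derivative of $K_x$
at the base point then restricts to an automorphism $L_x$ of $\R^{m_\ell}$, and
$A^n_{\ell,x}L_x=a^nL_{f^nx}$. If $t^{(n)}$ is the point \eqref{iter}, then
$$
K_x(t+u)-K_x(t)=L_xL_{f^nx}^{-1}\,a^{-n}
\bigl(K_{f^nx}(t^{(n)}+a^nu)-K_{f^nx}(t^{(n)})\bigr).
$$
The distance from $t^{(n)}$ to the base point tends to $0$. Let $n\to\infty$
along returns to a set of positive measure on which $L^{-1}$ is bounded and the
derivatives of $K$ are equicontinuous on the cube. We obtain
$K_x(t+u)=K_x(t)+L_xu$.

\subsection{The contradiction}
Let $T_n(t)=t+\phi_n(t_1)$. In both cases, property (ii), formula \eqref{flip}
and the previous step give
$$
\bar K_{x^{(n)}}\circ T_n^{\pm1}=Q_{x,n}\circ\bar K_x,
$$
where $Q_{x,n}$ is a polynomial map of degree at most $w_\ell/w_1$.

A measurable map into a separable metric space can be approximated in measure
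by maps that depend on finitely many digits. Since $x\mapsto x^{(n)}$ preserves
$\mu$, it follows that $\bar K_{x^{(n)}}\to\bar K_x$ in measure, for the topology
of locally uniform convergence. Fix $j$ modulo $k$, and pass to a subsequence
of $n\equiv j$ along which the convergence holds almost everywhere. The maps
$Q\circ\bar K_x$ with $Q$ of bounded degree form a finite-dimensional space. So
for almost every $x$, and one of the signs,
$$
\bar K_x\circ T_j^{\pm1}=Q\circ\bar K_x\quad\text{for a polynomial map }Q.
$$
Now $T_j$ is the identity on $\{t_1<0\}$, and the image of this set under
$\bar K_x$ is open. Hence $Q=\Id$, and $\bar K_x\circ T_j=\bar K_x$ for every $j$.

In case (1) this contradicts the injectivity of $K_x$. In case (2) it says that
$\bar K_x(t+\gamma(t_1)e_j)=\bar K_x(t)$ for all $j$ whenever $t_-<t_1<t_+$. As
$t_1\downarrow t_-$ these periods tend to $0$, so by continuity $\bar K_x$ is
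constant on $t+V$ when $t_1=t_-$. Then $K_x$ embeds the $k$-dimensional space
$t+V$ into an affine space of dimension $k-m_{p+1}$. This contradicts
invariance of domain.
\qed

\begin{thebibliography}{BEFR24}

\bibitem[A98]{A} L. Arnold. Random dynamical systems. Springer, 1998.

\bibitem[BP07]{BP} L. Barreira and Ya. Pesin. Nonuniform hyperbolicity.
Cambridge University Press, 2007.

\bibitem[Bo02]{Bo} J. Bochi. Genericity of zero Lyapunov exponents.
Ergodic Theory Dynam. Systems 22 (2002), 1667--1696.

\bibitem[BEFR24]{BEFR} A. Brown, A. Eskin, S. Filip, and F. Rodriguez Hertz.
Normal forms for contracting dynamics revisited. arXiv:2405.16208.

\bibitem[Bu24]{Bu} G. Buza. Smooth invariant foliations and Koopman
eigenfunctions about stable equilibria of semiflows. arXiv:2401.01475.

\bibitem[FS87]{FS} C. Foias and J.-C. Saut. Linearization and normal form of
the Navier--Stokes equations with potential forces.
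Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 4 (1987), 1--47.

\bibitem[FGQ15]{FGQ} G. Froyland, C. Gonz\'alez-Tokman, and A. Quas.
Stochastic stability of Lyapunov exponents and Oseledets splittings for
semi-invertible matrix cocycles. Comm. Pure Appl. Math. 68 (2015), 2052--2081.

\bibitem[GQ14]{GQ} C. Gonz\'alez-Tokman and A. Quas. A semi-invertible operator
Oseledets theorem. Ergodic Theory Dynam. Systems 34 (2014), 1230--1272.

\bibitem[GK98]{GK} M. Guysinsky and A. Katok. Normal forms and invariant
geometric structures for dynamical systems with invariant contracting
foliations. Math. Res. Lett. 5 (1998), 149--163.

\bibitem[H60]{H} P. Hartman. On local homeomorphisms of Euclidean spaces.
Bol. Soc. Mat. Mexicana 5 (1960), 220--241.

\bibitem[K20]{K} B. Kalinin. Non-stationary normal forms for contracting
extensions. arXiv:2006.12662.

\bibitem[KS16]{KS16} B. Kalinin and V. Sadovskaya. Normal forms on contracting
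foliations: smoothness and homogeneous structure.
Geom. Dedicata 183 (2016), 181--194.

\bibitem[KS17]{KS17} B. Kalinin and V. Sadovskaya. Normal forms for non-uniform
contractions. J. Mod. Dyn. 11 (2017), 341--368. arXiv:1604.03963.

\bibitem[KR19]{KR} M. Kvalheim and S. Revzen. Existence and uniqueness of
global Koopman eigenfunctions for stable fixed points and periodic orbits.
arXiv:1911.11996.

\bibitem[LS82]{LS} F. Ledrappier and J.-M. Strelcyn. A proof of the estimation
from below in Pesin's entropy formula.
Ergodic Theory Dynam. Systems 2 (1982), 203--219.

\bibitem[LY91]{LY} F. Ledrappier and L.-S. Young. Stability of Lyapunov
exponents. Ergodic Theory Dynam. Systems 11 (1991), 469--484.

\bibitem[LL05]{LL} W. Li and K. Lu. Sternberg theorems for random dynamical
systems. Comm. Pure Appl. Math. 58 (2005), 941--988.

\bibitem[M19]{M} K. Melnick. Nonstationary smooth geometric structures for
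contracting measurable cocycles.
Ergodic Theory Dynam. Systems 39 (2019), 392--424.

\bibitem[R79]{R} D. Ruelle. Ergodic theory of differentiable dynamical systems.
Publ. Math. IH\'ES 50 (1979), 27--58.

\bibitem[Sh69]{Sh} M. Shub. Endomorphisms of compact differentiable manifolds.
Amer. J. Math. 91 (1969), 175--199.

\bibitem[Ste70]{Ste} E. Stein. Singular integrals and differentiability
properties of functions. Princeton University Press, 1970.

\bibitem[St57]{St} S. Sternberg. Local contractions and a theorem of
Poincar\'e. Amer. J. Math. 79 (1957), 809--824.

\bibitem[TL26]{TL} Z. Tong and Y. Li. Complete characterization of planar $C^1$
linearizability and optimal conjugacy regularity. arXiv:2609.21233.

\bibitem[Ts26]{Ts} M. Tsujii. Non-stationary normal coordinates on
neighborhoods of Pesin stable manifolds. arXiv:2602.05188.

\bibitem[ZZJ14]{ZZJ} W. Zhang, W. Zhang, and W. Jarczyk. Sharp regularity of
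linearization for $C^{1,1}$ hyperbolic diffeomorphisms.
Math. Ann. 358 (2014), 69--113.

\end{thebibliography}
\end{document}
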